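\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\btau}{{\boldsymbol\tau}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Planar chemical reaction systems with visible and hidden oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under mass-action kinetics, a reaction network with two chemical species defines a family of planar polynomial ordinary differential equations (ODEs), parametrized by the rate constants. The usual test for oscillations in such a family is to look for a steady state with purely imaginary eigenvalues. This test is shown to be exact, for any number and order of reactions, for (i) networks in which each reaction changes only one species and (ii) power-law Kolmogorov systems. A rule of signs follows: two explicit planar cones decide whether a planar polynomial system with prescribed monomials and signs can have a periodic orbit in the positive quadrant. For general networks, the test is shown to fail in the smallest possible setting. The reversible trimolecular network $2X+Y\rightleftharpoons 3X\rightleftharpoons 2X$, $X+Y\rightleftharpoons 3Y$ has a unique and linearly stable positive steady state for all rate constants, and yet it has a stable limit cycle for some of them. Furthermore, for every $K\in{\mathbb N}$, a network of $K+3$ reversible reactions is constructed which has the same stability property and admits $K$ stable limit cycles.
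\end{abstract}

\section{Introduction}

Let $x(t)$ and $y(t)$ be the concentrations of two chemical species $X$ and $Y$ which react according to mass-action kinetics~\cite{Feinberg}. They solve a system of ordinary differential equations (ODEs)
\begin{equation}
\frac{\dd x}{\dd t}=f(x,y),\qquad \frac{\dd y}{\dd t}=g(x,y),
\label{ode}
\end{equation}
with polynomial right-hand sides. Craciun and Erban~\cite{CE} introduced the maximum numbers $S(n)$, $M(n)$ and $W(n)$ of limit cycles for networks which are, respectively, of order at most $n$, at most $n$-molecular, and at most $n$-molecular and weakly reversible. They proved that these numbers lie between the Hilbert numbers $H(n-3)$ and $H(n)$. According to recent preprints, $H(n)$ is finite~\cite{OpenAI} and grows at least like $n^4$~\cite{Lundberg}, and reversible networks can have quadratically many algebraic limit cycles~\cite{PEGC}.

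These results maximize over all networks of a given order. In applications, it is the network which is given and the rate constants which are unknown, and the first question is whether this particular network can oscillate. The answer is known for some restricted classes. Bimolecular networks with two species have no limit cycles~\cite{TysonLight,Pota}, and networks of deficiency zero have no positive periodic orbits~\cite{Feinberg}. Closest to our work are the studies of planar systems with two monomials in each equation~\cite{BHMR}, of planar networks of deficiency one~\cite{BH} and of second-order networks with three reactions~\cite{BBH}, where Dulac functions exclude oscillations and Hopf bifurcations produce them. For larger networks, one usually examines the Jacobian matrices at all possible steady states~\cite{Clarke}. Since a periodic orbit is a global object, it is not clear how much this local information can detect.

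We study this question for networks with two species, of arbitrary size and order. Section~\ref{sec2} sets up the notation. In Section~\ref{sec3}, we show how to turn a periodic orbit into a steady state of the same network with different rate constants. In Section~\ref{sec4}, we deduce that the local test is exact for two large classes of systems. This gives a necessary and sufficient rule of signs for periodic orbits of~(\ref{ode}), valid in every degree. In Section~\ref{sec5}, we show that the local test can miss any number of stable limit cycles of a reversible network, and that it already fails for three reversible trimolecular reactions. Section~\ref{sec6} discusses the results and their limitations. In particular, we do not improve the known bounds on the Hilbert numbers or on their algebraic counterparts.

\section{Chemical reaction networks and their fluxes}
\label{sec2}

Consider a network of $m$ reactions
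\begin{equation}
\alpha_iX+\beta_iY\;\xrightarrow{\;k_i\;}\;\gamma_iX+\delta_iY,\qquad i=1,2,\dots,m,
\label{crn}
\end{equation}
with stoichiometric coefficients in ${\mathbb N}_0$ and rate constants $k_i>0$. The $i$-th reaction has {\it source} $\ba_i=(\alpha_i,\beta_i)$ and {\it reaction vector} $\bv_i=(\gamma_i-\alpha_i,\delta_i-\beta_i)$. Vectors are treated as columns in matrix products. The network is {\it $n$-molecular} if $\alpha_i+\beta_i\le n$ and $\gamma_i+\delta_i\le n$ for all $i$. It is {\it weakly reversible} if each reaction lies on a directed cycle of reactions. All steady states and periodic orbits in this paper lie in the open quadrant $(0,\infty)^2$, and periodic orbits are nonconstant.

In the coordinates $\bz=(\log x,\log y)$, the right-hand side $(f,g)$ of~(\ref{ode}) equals
\begin{equation}
\Phi(\bz)=\sum_{i=1}^mk_i\,e^{\ba_i\cdot\bz}\,\bv_i ,
\label{Phi}
\end{equation}
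and the ODEs become
\begin{equation}
\frac{\dd\bz}{\dd t}=D(\bz)\,\Phi(\bz),
\label{logode}
\end{equation}
where $D(\bz)=\diag(1/x,1/y)$.

\begin{definition}
A flux is a vector $\bw\in(0,\infty)^m$ with $\sum_iw_i\bv_i=0$. For any $\bw\in\R^m$, we put
$$
A(\bw)=\sum_{i=1}^mw_i\,\bv_i\,\ba_i^T .
$$
\end{definition}

\noindent
Fluxes parametrize the Jacobian matrices at steady states. This is the starting point of stoichiometric network analysis~\cite{Clarke}.

\begin{lemma}
As the rate constants vary, the Jacobian matrices of~$(\ref{ode})$ at its steady states are exactly the matrices $A(\bw)\diag(1/x,1/y)$, where $\bw$ is a flux and $x,y>0$.
\label{lemjac}
\end{lemma}

\begin{proof}
Put $w_i=k_ix^{\alpha_i}y^{\beta_i}$. Then $(x,y)$ is a steady state if and only if $\bw$ is a flux, and differentiation gives the stated matrix. Any $\bw$, $x$ and $y$ are obtained by choosing $k_i=w_ix^{-\alpha_i}y^{-\beta_i}$.
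\end{proof}

\noindent
Two observations help to calculate $A(\bw)$ for a flux $\bw$. First, it does not change if the same vector is subtracted from all sources. Second, consider a reaction with source $\ba$, reaction vector $\bv$ and flux component $w^+$, together with its reverse reaction with flux component $w^-$. Their joint contribution to $A(\bw)$ is
\begin{equation}
(w^+-w^-)\,\bv\,\ba^T-w^-\,\bv\,\bv^T .
\label{pair}
\end{equation}

\begin{definition}
A network is separated if each of its reactions changes only one of the two species. It is unconditionally stable if, for all rate constants, it has exactly one steady state and both eigenvalues at this steady state have negative real parts. We denote by $U(n)$ the supremum of the number of limit cycles of weakly reversible, $n$-molecular, unconditionally stable networks.
\end{definition}

\noindent
The rates in a separated network may depend on both species. Every mass-action system~(\ref{ode}) has a separated realization, with one reaction for each monomial of $f$ and of $g$~\cite{HT,CE}. However, a network which is not separated forces relations between the coefficients of $f$ and $g$, and we will see that these relations matter.

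\begin{lemma}
Suppose that the reaction vectors of a weakly reversible network span $\R^2$, and that $A(\bw)$ has negative diagonal entries and a positive determinant for every flux $\bw$. Then the network is unconditionally stable. Moreover, for any rate constants, there is a compact subset of $(0,\infty)^2$ which eventually contains every positive solution.
\label{lemstable}
\end{lemma}

\begin{proof}
The last statement is the permanence theorem for weakly reversible networks with two species~\cite{CNP}. By Lemma~\ref{lemjac}, every steady state has a Jacobian matrix with a negative trace and a positive determinant, so it is a hyperbolic sink, of index $+1$. The steady states are isolated and lie in a compact set, so their number is finite. If all solutions of an ODE in $\R^2$ eventually stay in one compact set, then the indices of its steady states sum to one~\cite{Hofbauer}. Applying this to~(\ref{logode}), we obtain exactly one steady state.
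\end{proof}

\section{From a periodic orbit to a steady state}
\label{sec3}

We will average the reaction rates over the region bounded by a periodic orbit. A uniform average need not be a flux, but a suitable monomial weight makes it one. The next lemma is stated for arbitrary real vectors, so that it can also be used for power-law systems.

\begin{lemma}
Let $\Phi$ be given by~$(\ref{Phi})$ with $\ba_i,\bv_i\in\R^2$ and $k_i>0$, and let $D(\bz)$ be a smooth diagonal matrix with positive diagonal entries. Suppose that~$(\ref{logode})$ has a periodic orbit $\Gamma$, with unit tangent $\btau=(\tau_1,\tau_2)$ in the direction of the flow. Put $\sigma=1$ if $\Gamma$ runs anticlockwise and $\sigma=-1$ otherwise. Then there exist a flux $\bw$ and a positive continuous function $\rho$ on $\Gamma$ such that
\begin{equation}
A(\bw)=\sigma\oint_\Gamma\rho\,D^{-1}
\begin{pmatrix}\tau_1\tau_2&-\tau_1^2\\ \tau_2^2&-\tau_1\tau_2\end{pmatrix}\dd s .
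\label{average}
\end{equation}
\label{lemaverage}
\end{lemma}

\begin{proof}
Let $\Omega$ be the interior of $\Gamma$ and let $J$ be the anticlockwise rotation by $\pi/2$. The outward unit normal of $\Gamma$ is $\bn=\sigma(\tau_2,-\tau_1)$, and $\btau=\sigma J\bn$. On $\Gamma$, we have
\begin{equation}
\Phi=|D\Phi|\,D^{-1}\btau,\qquad\mbox{so that}\qquad\Phi\cdot\btau>0 .
\label{tangent}
\end{equation}
For $\bc\in\R^2$, we define
$$
w_i(\bc)=k_i\iint_\Omega e^{(\ba_i+\bc)\cdot\bz}\,\dd\bz>0,
\qquad
G(\bc)=\sum_{i=1}^mw_i(\bc)\,\bv_i=\iint_\Omega e^{\bc\cdot\bz}\,\Phi(\bz)\,\dd\bz .
$$
We claim that $\sigma\,G(\bc)\cdot J\bc>0$ whenever $|\bc|$ is sufficiently large. If not, there is a sequence with $|\bc_j|\to\infty$, $\bc_j/|\bc_j|\to\be$ and $\sigma\,G(\bc_j)\cdot J\bc_j\le0$. Let $h$ be the maximum of $\be\cdot\bz$ on $\overline\Omega$. Every point where it is attained lies on $\Gamma$ and has $\bn=\be$, so~(\ref{tangent}) gives $\sigma\,\Phi\cdot J\be>0$ there. By compactness, there is $\eta>0$ such that $\sigma\,\Phi\cdot J\be\ge\eta$ on the part of $\overline\Omega$ where $\be\cdot\bz\ge h-2\eta$. The part of $\Omega$ where $\be\cdot\bz>h-\eta$ has positive area. Hence the probability measures on $\Omega$ with densities proportional to $e^{\bc_j\cdot\bz}$ give the set $\{\be\cdot\bz<h-2\eta\}$ a mass which tends to zero. Since $\Phi$ is bounded on $\Omega$, we obtain $\sigma\,G(\bc_j)\cdot J\bc_j>0$ for large $j$, a contradiction.

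The claim says that the continuous vector field $\bc\mapsto\sigma J^{-1}G(\bc)$ points outwards on large circles. By Brouwer's theorem, $G(\bc)=0$ for some $\bc$. For this $\bc$, the vector $\bw=\bw(\bc)$ is a flux. We integrate the Jacobian matrix of $e^{\bc\cdot\bz}\Phi(\bz)$ over $\Omega$ and apply the divergence theorem to each entry:
$$
A(\bw)=\sum_{i=1}^mw_i\,\bv_i\,(\ba_i+\bc)^T=\oint_\Gamma e^{\bc\cdot\bz}\,\Phi\,\bn^T\,\dd s .
$$
Substituting~(\ref{tangent}), we get~(\ref{average}) with $\rho=e^{\bc\cdot\bz}|D\Phi|$.
\end{proof}

\noindent
Our first consequence holds for every network. It is related to the rule that oscillations require a negative feedback loop~\cite{Gouze,Snoussi}; the point here is that the loop occurs at a steady state.

\begin{theorem}
Suppose that a network~$(\ref{crn})$ has a periodic orbit for some rate constants. Then, for some other choice of rate constants, it has a steady state at which $\partial f/\partial y$ and $\partial g/\partial x$ are nonzero and have opposite signs.
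\label{thmfeedback}
\end{theorem}

\begin{proof}
Neither $\tau_1$ nor $\tau_2$ vanishes identically on a closed curve. Therefore, the off-diagonal entries of~(\ref{average}) are nonzero and have opposite signs. The result follows from Lemma~\ref{lemjac}.
\end{proof}

\section{Systems with visible oscillations}
\label{sec4}

We first consider power-law Kolmogorov systems
\begin{equation}
\frac{\dd x}{\dd t}=x\sum_{i=1}^mk_i\,v_{i,1}\,x^{\alpha_i}y^{\beta_i},
\qquad
\frac{\dd y}{\dd t}=y\sum_{i=1}^mk_i\,v_{i,2}\,x^{\alpha_i}y^{\beta_i},
\label{kolm}
\end{equation}
where the real vectors $\ba_i=(\alpha_i,\beta_i)$ and $\bv_i=(v_{i,1},v_{i,2})$ are fixed and the constants $k_i>0$ are free. These are the systems~(\ref{logode}) in which $D$ is the identity matrix. The Jacobian matrices at their steady states, in the coordinates $\bz$, are exactly the matrices $A(\bw)$, where $\bw$ is a flux. A steady state with nonzero purely imaginary eigenvalues will be called a {\it Hopf point}.

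\begin{theorem}
The following statements about the family~$(\ref{kolm})$ are equivalent:
\begin{enumerate}
\item[{\rm(i)}] it has a periodic orbit for some $k_1,\dots,k_m>0$;
\item[{\rm(ii)}] it has a Hopf point for some $k_1,\dots,k_m>0$;
\item[{\rm(iii)}] there is a flux $\bw$ with $\tr A(\bw)=0$ and $\det A(\bw)>0$.
\end{enumerate}
If they hold, then they also hold for a family obtained by keeping at most six of the $m$ terms. Moreover, either some member of~$(\ref{kolm})$ has a limit cycle, or all its Hopf points are centers.
\label{thmkolm}
\end{theorem}

\begin{proof}
Statements (ii) and (iii) are equivalent by the description of the Jacobian matrices.

Assume (i) and apply Lemma~\ref{lemaverage}. Since $D$ is the identity, $\tr A(\bw)=0$ and
$$
\det A(\bw)=\oint_\Gamma\rho\,\tau_1^2\,\dd s\oint_\Gamma\rho\,\tau_2^2\,\dd s-\left(\oint_\Gamma\rho\,\tau_1\tau_2\,\dd s\right)^{\!2}.
$$
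This is positive by the Cauchy--Schwarz inequality, because $\Gamma$ is not contained in a line. Hence (iii) holds.

Conversely, consider any Hopf point. After a translation of $\bz$, it lies at $\bz=0$ and the constants $k_i$ form a flux $\bw$ satisfying (iii). The system is analytic, so the Hopf point is a center or a weak focus~\cite{Perko}. If it is a center, then (i) holds. Suppose that it is a weak focus. We claim that there is $\bu\in\R^m$ with $\sum_iu_i\bv_i=0$ and $\tr A(\bu)\ne0$. Otherwise, the linear function $\bu\mapsto\sum_iu_i\,\ba_i\cdot\bv_i$ vanishes on the kernel of $\bu\mapsto\sum_iu_i\bv_i$, so there is $\bc\in\R^2$ with $\ba_i\cdot\bv_i=\bc\cdot\bv_i$ for all $i$. Then $e^{-\bc\cdot\bz}\Phi$ has zero divergence, and a divergence-free field has no focus. This proves the claim.

For $k_i=w_i+\mu u_i$ with small $|\mu|$, the origin remains a steady state, and its trace is $\mu\tr A(\bu)$. We choose the sign of $\mu$ so that the stability of the focus is reversed. The displacement function of the analytic return map then has one sign near the origin and keeps the opposite sign at a fixed small distance from it. It therefore has an isolated positive zero, which is a limit cycle. This proves (i) and the last statement of the theorem.

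Finally, let $\bw$ satisfy (iii). The pair $(0,A(\bw))$ lies in the convex cone generated by the pairs $(\bv_i,\bv_i\ba_i^T)\in\R^6$. By Carath\'eodory's theorem, it is a positive combination of at most six of them. The corresponding terms form a family which satisfies (iii).
\end{proof}

\subsection{A rule of signs for planar polynomial systems}

A {\it sign pattern} consists of four finite sets $F^+,F^-,G^+,G^-\subset{\mathbb N}_0^2$. It defines the family of systems~(\ref{ode}) with
\begin{equation}
f=\sum_{\ba\in F^+}p^+_\ba\,e^{\ba\cdot\bz}-\sum_{\ba\in F^-}p^-_\ba\,e^{\ba\cdot\bz},
\qquad
g=\sum_{\ba\in G^+}q^+_\ba\,e^{\ba\cdot\bz}-\sum_{\ba\in G^-}q^-_\ba\,e^{\ba\cdot\bz},
\label{pattern}
\end{equation}
where $e^{\ba\cdot\bz}=x^\alpha y^\beta$ for $\ba=(\alpha,\beta)$, and all coefficients $p^\pm_\ba$, $q^\pm_\ba$ are arbitrary positive numbers. An exponent may belong to both $F^+$ and $F^-$, in which case its coefficient in $f$ is unrestricted, and similarly for $g$. The ODEs of a separated network form such a family: $F^+$ and $F^-$ are the sources of the reactions which produce and consume $X$, and $G^\pm$ are defined in the same way for $Y$. We put
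$$
C_f=\Bigg\{\sum_{\ba\in F^+}\sum_{\ba'\in F^-}\lambda_{\ba\ba'}\,(\ba-\ba')\;\Bigg|\;\mbox{all }\lambda_{\ba\ba'}>0\Bigg\},
$$
with $C_f=\emptyset$ if $F^+$ or $F^-$ is empty. We define $C_g$ in the same way from $G^\pm$. Both sets are convex cones in the plane.

\begin{theorem}
Some system in the family~$(\ref{pattern})$ has a periodic orbit in $(0,\infty)^2$ if and only if there exist $\br\in C_f$ and $\bs\in C_g$ such that
\begin{equation}
r_1s_2-r_2s_1>0\qquad\mbox{and}\qquad\big(\,r_1s_2<0\quad\mbox{or}\quad r_1=s_2=0\,\big).
\label{rule}
\end{equation}
This is also equivalent to the existence of a Hopf point in the family. In particular, a separated network of any order admits a periodic orbit if and only if it admits a Hopf point.
\label{thmrule}
\end{theorem}

\begin{proof}
The family~(\ref{pattern}) has the form~(\ref{kolm}). A monomial of $f$ with exponent $\ba\in F^\pm$ gives a term with $\ba_i=\ba-(1,0)$ and $\bv_i=(\pm1,0)$. A monomial of $g$ with exponent $\ba\in G^\pm$ gives a term with $\ba_i=\ba-(0,1)$ and $\bv_i=(0,\pm1)$. The condition for a flux splits into two independent equations, one for $f$ and one for $g$. The first one reads $\sum_{F^+}w^+_\ba=\sum_{F^-}w^-_{\ba'}$, and we denote this common value by $\omega$. The first row of $A(\bw)$ is then
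$$
\sum_{\ba\in F^+}w^+_\ba\,\ba-\sum_{\ba'\in F^-}w^-_{\ba'}\,\ba'=\sum_{\ba\in F^+}\sum_{\ba'\in F^-}\frac{w^+_\ba w^-_{\ba'}}{\omega}\,(\ba-\ba')\;\in\;C_f .
$$
Conversely, any element of $C_f$ is obtained by taking $w^+_\ba=\sum_{\ba'}\lambda_{\ba\ba'}$ and $w^-_{\ba'}=\sum_{\ba}\lambda_{\ba\ba'}$. The same holds for the second row and $C_g$. If one of the four sets is empty, there is no flux, except when $f$ or $g$ is identically zero, and then $\det A(\bw)=0$.

Condition (iii) of Theorem~\ref{thmkolm} thus asks for $\br\in C_f$ and $\bs\in C_g$ with $r_1+s_2=0$ and $r_1s_2-r_2s_1>0$. Since $\br$ and $\bs$ can be multiplied by independent positive numbers, this is equivalent to~(\ref{rule}).
\end{proof}

\noindent
{\bf Example.} Escher's system~\cite{Escher} has $f=2x^2-xy+3/2$ and $g=5x^2/2-xy-y+17/4$. For its sign pattern, $\br=(1,-3)\in C_f$ and $\bs=(1,-1)\in C_g$ satisfy~(\ref{rule}).

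\vskip 2mm
\noindent
{\bf Example.} Consider the family
$$
\frac{\dd x}{\dd t}=k_1x^2+k_2y^3-k_3xy,\qquad\frac{\dd y}{\dd t}=k_4x-k_5y^3 .
$$
The cone $C_f$ is generated by $(1,-1)$ and $(-1,2)$, and $C_g$ is the ray through $(1,-3)$. As the rate constants vary, the trace, the determinant and $\partial f/\partial y$ all take both signs at steady states. Condition~(\ref{rule}) requires $r_1>0$. Since $r_2>-r_1$ on $C_f$, this gives $-3r_1-r_2<0$, so~(\ref{rule}) fails. There are no periodic orbits for any rate constants.

\vskip 2mm
\noindent
{\bf Example.} Consider the sign pattern of any one mass-action system of a bimolecular network. Positive monomials of $f$ have degree at most one in $x$, and negative ones have degree at least one. Thus $r_1\le0$ on $C_f$ and, similarly, $s_2\le0$ on $C_g$. Condition~(\ref{rule}) forces $r_1=s_2=0$. Since all $\lambda_{\ba\ba'}$ are positive, we get $f=x(a+by)$ and $g=y(c+dx)$, which is the integrable Lotka--Volterra system. We recover the theorem that $M(2)=0$~\cite{TysonLight,Pota}.

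\section{Reversible systems with hidden oscillations}
\label{sec5}

For a general network, $D^{-1}=\diag(x,y)$ varies along the periodic orbit, and both diagonal entries of~(\ref{average}) can be negative. This is a real obstruction to extending Theorem~\ref{thmrule}. Consider the reversible trimolecular network
\begin{equation}
2X+Y\;\underset{k_4}{\overset{k_1}{\rightleftharpoons}}\;3X,
\qquad\quad
X+Y\;\underset{k_5}{\overset{k_2}{\rightleftharpoons}}\;3Y,
\qquad\quad
3X\;\underset{k_6}{\overset{k_3}{\rightleftharpoons}}\;2X .
\label{small}
\end{equation}

\begin{theorem}
The network~$(\ref{small})$ is unconditionally stable. If $k_1=2$, $k_2=k_3=1$ and $k_4,k_5,k_6>0$ are sufficiently small, then it has at least two limit cycles, one of which is asymptotically stable. In particular, $U(3)\ge2$.
\label{thmsmall}
\end{theorem}

\begin{proof}
The forward reactions have sources $(2,1)$, $(1,1)$, $(3,0)$ and reaction vectors $(1,-1)$, $(-1,2)$, $(-1,0)$. For any flux, there is $j\in\R$ such that
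$$
w_1-w_4=2j,\qquad w_2-w_5=j,\qquad w_3-w_6=j .
$$
Using~(\ref{pair}), we obtain
$$
A(\bw)=\begin{pmatrix}-(w_4+w_5+w_6)&j+w_4+2w_5\\ -2j+w_4+2w_5&-(w_4+4w_5)\end{pmatrix},
$$
and therefore
$$
\det A(\bw)=w_4w_5+2w_5w_6+(w_6+j)(w_4+2w_5)+2j^2>0,
$$
because $w_6+j=w_3>0$. By Lemma~\ref{lemstable}, the network is unconditionally stable.

Next, we put $k_1=2$, $k_2=k_3=1$ and $k_4=k_5=k_6=0$, which gives
\begin{equation}
\frac{\dd x}{\dd t}=2x^2y-xy-x^3,\qquad\frac{\dd y}{\dd t}=2xy-2x^2y .
\label{forward}
\end{equation}
The steady state $(1,1)$ has eigenvalues $\pm{\rm i}\sqrt2$. In the region $x>1/2$, we use the Dulac function $\chi=1/\big(x(2x-1)y^2\big)$, for which
\begin{equation}
\frac{\partial(\chi f)}{\partial x}+\frac{\partial(\chi g)}{\partial y}
=\frac{2x(1-x)}{y^2(2x-1)^2}-\frac{2(1-x)}{y^2(2x-1)}
=\frac{2(1-x)^2}{y^2(2x-1)^2}.
\label{dulac}
\end{equation}
Take a point $P$ slightly to the right of $(1,1)$ on the line $y=1$. Its orbit makes one turn around $(1,1)$ and returns to the transversal half-line $\{y=1,\,x>1\}$ at a point $P'$. Let $\Lambda$ be the closed curve formed by this arc and the segment $PP'$. By~(\ref{dulac}), the field $\chi\,(f,g)$ has positive outward flow through $\Lambda$. Hence $P'\ne P$ and orbits cross the segment outwards. By continuous dependence, such a curve $\Lambda$ also exists for small $k_4,k_5,k_6>0$. We fix these values. The exterior of $\Lambda$ is forward invariant. Its interior is backward invariant, so it contains the unique steady state, which is a sink.

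By Lemma~\ref{lemstable} and the Poincar\'e--Bendixson theorem, every orbit which is not periodic tends to the sink or spirals to a periodic orbit. Both conditions are open, so the union of all periodic orbits is compact. If there were infinitely many periodic orbits, they would accumulate on one whose analytic return map is the identity. The periodic orbits with this property would then form a nonempty, open and closed subset of the quadrant, which is impossible. So there are finitely many periodic orbits. They all surround the sink, and we denote them by $\Gamma_1,\dots,\Gamma_N$ from the inside out.

The orbit of $P$ cannot accumulate at the sink in either direction of time. In backward time it tends to a periodic orbit inside $\Lambda$, and in forward time to a periodic orbit $\Gamma_p$ outside $\Lambda$. Thus $N\ge2$ and $\Gamma_p$ attracts from the inside. By Lemma~\ref{lemstable}, $\Gamma_N$ attracts from the outside. Let $l\ge p$ be the smallest index such that $\Gamma_l$ attracts from the outside. If $l>p$, then $\Gamma_{l-1}$ repels on its outer side, so $\Gamma_l$ also attracts from the inside. In either case, $\Gamma_l$ is asymptotically stable.
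\end{proof}

\noindent
The network~(\ref{small}) is as small as possible in four respects. It has two species, and systems with one species have no periodic orbits. It is trimolecular, and $M(2)=0$. It has deficiency $5-2-2=1$ (five complexes, two linkage classes and rank two), and networks of deficiency zero have no periodic orbits~\cite{Feinberg}. Finally, it has three reversible reactions, while two reversible reactions give either one-dimensional dynamics or deficiency zero.

\subsection{An unconditionally stable network with many stable limit cycles}

Let $K\in{\mathbb N}$, let $L$ be a positive multiple of $2K$ and put $m_j=jL/(2K)$. We consider the $K+3$ reversible reactions
\begin{align}
L\,X+(2L+1)\,Y\;&\rightleftharpoons\;(L+1)\,X+2L\,Y,\label{r1}\\
L\,X+Y\;&\rightleftharpoons\;(L-1)\,X,\label{r2}\\
(L+1-m_j)\,Y\;&\rightleftharpoons\;(L+2)\,Y,\qquad j=0,1,\dots,K.\label{r3}
\end{align}
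The forward reaction vectors are $\bv_1=(1,-1)$, $\bv_2=(-1,-1)$ and $(m_j+1)\bv_3$, where $\bv_3=(0,1)$.

\begin{lemma}
The network~$(\ref{r1})$--$(\ref{r3})$ is unconditionally stable.
\label{lembig}
\end{lemma}

\begin{proof}
Let $\bw$ be a flux. We subtract $(0,L+1)$ from all sources. The forward sources become $(L,L)$, $(L,-L)$ and $(0,-m_j)$, and the reverse reactions in~(\ref{r3}) have the source $(0,1)$. Only~(\ref{r1}) and~(\ref{r2}) change $X$, so they have the same net flux $\nu$. Let $w_1^-$ and $w_2^-$ be the flux components of their reverse reactions. By~(\ref{pair}),
$$
A(\bw)=2\nu L\begin{pmatrix}0&1\\-1&0\end{pmatrix}-w_1^-\,\bv_1\bv_1^T-w_2^-\,\bv_2\bv_2^T-\kappa\,\bv_3\bv_3^T .
$$
Here $\kappa>0$, because the $j$-th forward reaction in~(\ref{r3}) contributes $m_j(m_j+1)$ times its flux component to $\kappa$, and its reverse contributes $m_j+1$ times its flux component. The symmetric part of $A(\bw)$ is therefore negative definite. Such a matrix has negative diagonal entries and a positive determinant, so Lemma~\ref{lemstable} applies.
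\end{proof}

\noindent
To find limit cycles, we let $L\to\infty$. One reaction direction then dominates at a time and the orbits become polygons. Limits of this kind are studied in~\cite{KS} under the name of tropical dynamical systems.

\begin{theorem}
Let $K\in{\mathbb N}$. For every sufficiently large multiple $L$ of $2K$, the reversible and unconditionally stable network~$(\ref{r1})$--$(\ref{r3})$ has at least $K$ asymptotically stable limit cycles for some rate constants. In particular, $U(n)\to\infty$ as $n\to\infty$.
\label{thmmany}
\end{theorem}

\begin{proof}
We first choose the forward rate constants, with the reverse ones set to zero. The function
$$
\theta_0(q)=-q-\log(2-e^q),\qquad q<\log2,
$$
is strictly convex. At $q=\log(1-t)$, it has the value $-\log(1-t^2)$ and the slope $-2t/(1+t)$. Put $t_j=j/(4K-j)$ for $j=0,1,\dots,K$, so that $0=t_0<t_1<\dots<t_K=1/3$, and choose $s_j\in(t_{j-1},t_j)$. The tangent line to $\theta_0$ at $\log(1-t_j)$ has slope $-j/(2K)=-m_j/L$. For $j\ge1$, let $\ell_j$ be this tangent line raised by $\eta>0$. We put $\ell_0=0$ and $\theta=\max(\ell_0,\dots,\ell_K)$. The slopes of $\theta$ lie in $[-1/2,0]$. By strict convexity, we can fix $\eta$ so small that $\ell_j(0)<0$ for $j\ge1$, and
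\begin{equation}
\theta>\theta_0\quad\mbox{at }\log(1-t_j),\qquad
\theta<\theta_0\quad\mbox{at }\log(1-s_j),\qquad j=1,\dots,K.
\label{signs}
\end{equation}
In particular, $\theta=0$ on $[0,\infty)$ and in a neighbourhood of $0$. We define
$$
\psi_1=\log(4xy),\qquad\psi_2=\log(4x/y),\qquad\psi_3=\theta(\log y).
$$
We give the forward reactions~(\ref{r1}) and~(\ref{r2}) the rate constant $4^L$, and the $j$-th forward reaction in~(\ref{r3}) the rate constant $e^{L\ell_j(0)}/(m_j+1)$. The right-hand side of~(\ref{ode}) is then $y^{L+1}(P_1\bv_1+P_2\bv_2+P_3\bv_3)$, where
$$
P_1=e^{L\psi_1},\qquad P_2=e^{L\psi_2},\qquad
e^{L\psi_3}\le P_3=\sum_{j=0}^Ke^{L\ell_j(\log y)}\le(K+1)\,e^{L\psi_3}.
$$
It has the same oriented orbits as the vector field
$$
V_L=\frac{P_1\bv_1+P_2\bv_2+P_3\bv_3}{P_1+P_2+P_3}.
$$
As $L\to\infty$, the weight of $\bv_i$ in $V_L$ tends to zero uniformly on compact sets on which $\psi_i$ is not the largest of $\psi_1,\psi_2,\psi_3$.

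\smallskip
\noindent{\it The limiting orbits.} Let $t\in[s_1,t_K]$ and $x(t)=1/(4(1+t))$. Starting from $(x(t),1)$, we move with velocity $\bv_i$ while $\psi_i$ is the largest. This gives a path with four sides.

(a) The path goes up along $\bv_3$ to $(x(t),1+t)$, where $\psi_1=\psi_3>\psi_2$.

(b) It follows $\bv_1$ to $(x(t)+t,1)$, where $\psi_1=\psi_2>\psi_3$.

(c) It follows $\bv_2$ until $\psi_3=\psi_2>\psi_1$, at a point with first coordinate $x^*(t)$.

(d) It goes up along $\bv_3$ to $(x^*(t),1)$.

\smallskip
\noindent
To verify this, we note that $x<y$ on the whole path, since $x(t)+t<1$ and $y-x$ is constant on side (c). The following table gives the derivatives of the relevant differences, where $\theta'\in[-1/2,0]$ is either one-sided derivative of $\theta$ at $\log y$.
$$
\begin{array}{c|c|c}
\mbox{difference}&\mbox{along the old direction}&\mbox{along the new direction}\\ \hline
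\psi_1-\psi_3\quad(y\ge1)&\bv_3:\;\;1/y&\bv_1:\;\;1/x-1/y\\
\psi_2-\psi_1&\bv_1:\;\;2/y&\bv_2:\;\;2/y\\
\psi_3-\psi_2&\bv_2:\;\;1/x-(1+\theta')/y&\bv_3:\;\;(1+\theta')/y
\end{array}
$$
All six derivatives are positive. On side (c), $\psi_3-\psi_2$ starts negative and would tend to $+\infty$ as $x\to0$, so it vanishes at exactly one point. Hence the path is as described. The line containing side (c) passes through $(x(t),1-t)$, where
$$
\psi_3-\psi_2=\theta(\log(1-t))+\log(1-t^2)=(\theta-\theta_0)(\log(1-t)).
$$
If this number is positive, then side (c) ends before it reaches this point. If it is negative, then side (c) ends beyond it. By~(\ref{signs}),
\begin{equation}
x^*(t_j)>x(t_j)\qquad\mbox{and}\qquad x^*(s_j)<x(s_j),\qquad j=1,\dots,K.
\label{return}
\end{equation}

\smallskip
\noindent{\it Convergence.} Consider solutions of $V_L$ starting at $(x(t_L),1)$, where $t_L\to t$ as $L\to\infty$. Their speeds are at most $\sqrt2$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a Lipschitz path, for as long as this path stays in the open quadrant. Its velocity equals $\bv_i$ while only $\psi_i$ is the largest. Near a corner of the polygon, its velocity is almost everywhere a convex combination of the old and the new direction. By the table, the corresponding difference strictly increases, so the path leaves the corner at once along the new side. The limit is therefore the polygon (a)--(d). At its two ends, $V_L$ converges to $\bv_3$, which is transversal to the line $y=1$.

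It follows that, for large $L$, the return map $T_L$ of the section $\{y=1,\,x<1/4\}$ is defined on the interval $[x(t_K),x(s_1)]$, and that $T_L(x(t))\to x^*(t)$ uniformly. By~(\ref{return}), for every large $L$ the function $T_L(x)-x$ is positive at $x(t_j)$ and negative at $x(s_j)$, for all $j$.

\smallskip
\noindent{\it Reversibility.} We fix such an $L$ and give the reverse reactions small positive rate constants. The return map remains defined and analytic on the same interval, and these $2K$ strict inequalities persist. The intervals $[x(t_j),x(s_j)]$ are disjoint. In each of them, $T_L(x)-x$ has an isolated zero at which it changes sign from positive to negative. Since $T_L$ is increasing, these zeros give $K$ distinct asymptotically stable limit cycles. Lemma~\ref{lembig} completes the proof.
\end{proof}

\section{Discussion}
\label{sec6}

We have compared two properties of a planar network: having a periodic orbit for some rate constants, and having a Hopf point for some rate constants. The results are collected in Table~\ref{table1}. For separated networks, which include the standard realization of every planar mass-action system~\cite{HT,CE}, the two properties coincide, and they can be read off from the differences of the sources. Theorem~\ref{thmrule} thus settles, for any number of monomials, an existence question which had been treated for two monomials in each equation in~\cite{BHMR}.

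\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Class & Periodic orbit implies & Limit cycles of unconditionally\\
 & a Hopf point in the family & stable members\\
\hline\hline
Separated networks, any order & yes & none\\
\hline
Kolmogorov families~(\ref{kolm}) & yes & none\\
\hline
Reversible, trimolecular & no & at least $2$\\
\hline
Reversible, any molecularity & no & arbitrarily many\\
\hline
\end{tabular}
\caption{{\it What the steady states reveal about oscillations, see Theorems~$\ref{thmkolm}$--$\ref{thmmany}$.}}
\label{table1}
\end{table}

Once a reaction can change both species, the situation is different. Attractors which cannot be reached from a neighbourhood of a steady state are called hidden~\cite{LK}. The limit cycles in Section~\ref{sec5} are hidden in a stronger sense, because no change of the rate constants makes the steady state unstable or creates a second one. They cannot be found by continuation from a local bifurcation of a steady state within the network. The limit cycles known in planar networks of deficiency one~\cite{BH} were obtained from such bifurcations or from unstable steady states. There is no conflict with the planar Markus--Yamabe theorem~\cite{Gutierrez}, which assumes a stable Jacobian matrix at every point of the plane. Our networks have one at every point at which suitable rate constants place a steady state, but these rate constants depend on the point.

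Two limitations should be stated. First, Theorems~\ref{thmkolm} and~\ref{thmrule} characterize periodic orbits. They produce limit cycles unless every Hopf point of the family is a center, and we have not classified these exceptional families. They include the Lotka--Volterra system, and the case of two monomials in each equation is treated in~\cite{BHMR}. Second, we have no necessary and sufficient criterion for general networks with two species. Theorem~\ref{thmfeedback} is only a necessary condition, and Theorem~\ref{thmsmall} shows that the existence of a Hopf point is not the right criterion.

Finally, the numbers $U(n)$ extend the chain of chemical Hilbert numbers of~\cite{CE} to
$$
U(n)\le W(n)\le M(n)\le S(n)\le H(n).
$$
We have $U(2)=0$, $U(3)\ge2$ and $U(n)\to\infty$. It remains open whether $U(n)$ grows at a rate comparable to $W(n)$, and whether a hidden limit cycle of an unconditionally stable reversible network can be algebraic.

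\begin{thebibliography}{99}

\bibitem{Feinberg} Feinberg, M.: Foundations of Chemical Reaction Network Theory. Springer (2019)

\bibitem{CE} Craciun, G., Erban, R.: Planar chemical reaction systems with algebraic and non-algebraic limit cycles. arXiv:2406.05057 (2024)

\bibitem{OpenAI} OpenAI: Uniform bounds for planar polynomial limit cycles. Preprint, github.com/openai/math (2026)

\bibitem{Lundberg} Lundberg, E.: A quartic lower bound for the Hilbert number. arXiv:2612.01169 (2026)

\bibitem{PEGC} Plesa, T., Erban, R., Gasull, A., Craciun, G.: From algebraic curves to chemical limit cycles. arXiv:2611.40065 (2026)

\bibitem{TysonLight} Tyson, J.J., Light, J.C.: Properties of two-component bimolecular and trimolecular chemical reaction systems. Journal of Chemical Physics {\bf 59}, 4164--4173 (1973)

\bibitem{Pota} P\'ota, G.: Two-component bimolecular systems cannot have limit cycles: A complete proof. Journal of Chemical Physics {\bf 78}, 1621--1622 (1983)

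\bibitem{BHMR} Boros, B., Hofbauer, J., M\"uller, S., Regensburger, G.: Planar S-systems: Global stability and the center problem. Discrete and Continuous Dynamical Systems {\bf 39}, 707--727 (2019)

\bibitem{BH} Boros, B., Hofbauer, J.: Oscillations in planar deficiency-one mass-action systems. Journal of Dynamics and Differential Equations {\bf 36}(Suppl 1), 175--197 (2024)

\bibitem{BBH} Banaji, M., Boros, B., Hofbauer, J.: Oscillations in three-reaction quadratic mass-action systems. Studies in Applied Mathematics {\bf 152}, 249--278 (2024)

\bibitem{Clarke} Clarke, B.L.: Stability of complex reaction networks. Advances in Chemical Physics {\bf 43}, 1--215 (1980)

\bibitem{HT} H\'ars, V., T\'oth, J.: On the inverse problem of reaction kinetics. Qualitative Theory of Differential Equations {\bf 30}, 363--379 (1981)

\bibitem{CNP} Craciun, G., Nazarov, F., Pantea, C.: Persistence and permanence of mass-action and power-law dynamical systems. SIAM Journal on Applied Mathematics {\bf 73}, 305--329 (2013)

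\bibitem{Hofbauer} Hofbauer, J.: An index theorem for dissipative semiflows. Rocky Mountain Journal of Mathematics {\bf 20}, 1017--1031 (1990)

\bibitem{Gouze} Gouz\'e, J.-L.: Positive and negative circuits in dynamical systems. Journal of Biological Systems {\bf 6}, 11--15 (1998)

\bibitem{Snoussi} Snoussi, E.H.: Necessary conditions for multistationarity and stable periodicity. Journal of Biological Systems {\bf 6}, 3--9 (1998)

\bibitem{Perko} Perko, L.: Differential Equations and Dynamical Systems. Springer (2013)

\bibitem{Escher} Escher, C.: Models of chemical reaction systems with exactly evaluable limit cycle oscillations. Zeitschrift f\"ur Physik B {\bf 35}, 351--361 (1979)

\bibitem{KS} Kristiansen, K.U., Sarantaris, A.H.: On a tropicalization of planar polynomial ODEs with finitely many structurally stable phase portraits. arXiv:2305.18002 (2023)

\bibitem{LK} Leonov, G.A., Kuznetsov, N.V.: Hidden attractors in dynamical systems. International Journal of Bifurcation and Chaos {\bf 23}, 1330002 (2013)

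\bibitem{Gutierrez} Guti\'errez, C.: A solution to the bidimensional global asymptotic stability conjecture. Annales de l'Institut Henri Poincar\'e C {\bf 12}, 627--671 (1995)

\end{thebibliography}

\end{document}
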